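\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\KK{\mathbb K}
\newcommand\goe{\mathfrak g}
\newcommand\hoe{\mathfrak h}
\newcommand\moe{\mathfrak m}
\newcommand\poe{\mathfrak p}
\newcommand\soe{\mathfrak s}
\newcommand\aoe{\mathfrak a}
\newcommand\qoe{\mathfrak q}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cT{\mathcal T}
\newcommand\vph{\varphi}
\renewcommand\div{\operatorname{div}}
\newcommand\Fl{\operatorname{Fl}}
\newcommand\gr{\operatorname{gr}}
\newcommand\grad{\operatorname{grad}}
\newcommand\curl{\operatorname{curl}}
\newcommand\pr{\operatorname{pr}}
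\newcommand\tr{\operatorname{tr}}
\newcommand\Av{\operatorname{Av}}

\begin{document}

\title[Hidden symmetries and totally geodesic subgroups]{Hidden symmetries and totally geodesic groups of volume preserving diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the totally geodesic subgroups, with splitting Lie algebra, of the group of area preserving diffeomorphisms of an arbitrary closed oriented Riemannian surface, for the right invariant $L^2$-metric. In every dimension we classify those which are primitive of infinite type at a single point. Up to finitely many parallel vector fields, the latter consist of all flows invariant under a discrete group of isometries of the universal cover. No symmetry, transitivity or analyticity is assumed.
\end{abstract}
\maketitle

\section{Introduction}

By Arnold's theorem \cite{A}, an ideal fluid moves along a geodesic in the group of volume preserving diffeomorphisms. A totally geodesic subgroup is therefore an exact reduction of the Euler equation: a class of motions, closed under composition, which the fluid never leaves. Symmetry produces such subgroups, because the diffeomorphisms commuting with a group of isometries are totally geodesic. This is an observation of Vizman recalled in \cite{HTV}; see \cite{EP,KLM,LMP} for particular cases. Parallel vector fields produce others, because the momentum along such a field is conserved. We ask whether there are any more.

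Haller, Teichmann and Vizman \cite{HTV} answered this for some given subgroups. In particular they showed that the exact volume preserving diffeomorphisms are totally geodesic precisely when all harmonic $1$-forms are parallel. Their method tests against oscillating fields with small support, which must be known beforehand to belong to the subalgebra. Modin, Perlmutter, Marsland and McLachlan \cite{MPMM} fix a subgroup and construct metrics which make it totally geodesic. On the flat $2$-torus, Hairer and Mattingly \cite{HM} determined the invariant subspaces generated by sets of Fourier modes. We know of no earlier classification in which the subgroup itself is the unknown.

We prove two such classifications, for arbitrary smooth metrics. Suppose that near one point a totally geodesic subgroup is transitive, preserves no foliation, and is not determined by jets of finite order. Then it consists of all flows invariant under a discrete group of isometries of the universal cover, possibly with some parallel momenta set to zero, see Theorem~\ref{thm_main} in section~\ref{results}. These isometries need not descend to the manifold, and they may have mirrors and other fixed points. On surfaces we need no hypothesis on the action. The only further totally geodesic subgroups are abelian groups of stationary flows, the rotation group of the round sphere, and an explicit family of groups of shear flows on tori of revolution, see Theorem~\ref{thm_surf}.

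The symmetries have to be constructed from the subalgebra. We first use the curvature operators of the diffeomorphism group to find elements concentrated near a finite set. Their Reynolds stresses show that the points of this set have homothetic neighbourhoods. Nonlocality of the pressure makes these local homotheties densely defined, and smoothness of the orthogonal projection continues them everywhere. The oscillating test fields are taken from \cite{HTV}. Passing to weak limits of $w\otimes w$ is a standard device for the Euler equation, see \cite{DM}.

Throughout, $(M,g)$ is a closed, connected, oriented Riemannian manifold of dimension $n\ge2$, with volume form $\mu$. We write $\goe$ for the Lie algebra of smooth divergence free fields, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$-product and norm, and $P$ for the orthogonal projection onto $\goe$. Put $Q=1-P$. The Euler equation is $\partial_tu=-P\nabla_uu$.

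As in \cite{HTV}, we work with Lie algebras and consider \emph{splitting} subalgebras $\hoe\subseteq\goe$. This means that $\goe=\hoe\oplus\moe$, where $\moe$ is the orthogonal complement of $\hoe$ in $\goe$. Then $\hoe$ is closed, and the orthogonal projection $\Pi$ from all smooth vector fields onto $\hoe$ is continuous in the $C^\infty$-topology. We call $\hoe$ \emph{totally geodesic} if it is splitting and $P\nabla_uu\in\hoe$ for all $u\in\hoe$. Let $G$ be the group generated by the flows of the fields in $\hoe$.

\begin{lemma}\label{basic}
Let $\hoe$ be totally geodesic. Then $D_u:=P\nabla_uP$ commutes with $\Pi$ for all $u\in\hoe$, the group $G$ preserves $\hoe$, and smooth solutions of the Euler equation starting in $\hoe$ stay in $\hoe$.
\end{lemma}

\begin{proof}
For $u,w\in\hoe$ we have $2P\nabla_uw=[u,w]+P(\nabla_uw+\nabla_wu)\in\hoe$. So $D_u$ preserves $\hoe$ and, being skew, commutes with $\Pi$. For $z=(1-\Pi)(\Fl^u_t)^*w$ we find $\partial_tz=(1-\Pi)[u,z]$. Hence $\frac12\frac d{dt}\|z\|^2=-\langle\nabla_zu,z\rangle$, and $z=0$ by Gronwall's lemma. For an Euler solution $v$, the field $z=(1-\Pi)v$ satisfies the same energy identity with $u=\Pi v$.
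\end{proof}

All pseudodifferential operators will be classical and act on vector fields; we refer to \cite{T} for their calculus. The operator $P$ has order zero, and its principal symbol $\pr_\xi$ is the orthogonal projection onto $\ker\xi$. If $S$ is self-adjoint of order zero with principal symbol $\sigma$, and $f\in C^\infty(\RR)$, then $f(S)$ has order zero and principal symbol $f(\sigma)$. As usual this is seen by writing $f(S)$ as a Fourier integral of the operators $e^{itS}$, whose symbols grow polynomially in $t$ because $\sigma$ is Hermitian.

\section{Statements and proofs}\label{results}

For $x\in M$ let $\hoe_x=\{u\in\hoe:u(x)=0\}$. For a subspace $\aoe\subseteq\hoe$ let $\gr_x\aoe$ be the span of the leading Taylor terms at $x$ of its elements. It is a graded space of polynomial vector fields on $T_xM$.

By a \emph{Cartan algebra} we mean the algebra $\soe=\bigoplus_{j\ge0}\soe_j$ of all divergence free, or of all Hamiltonian, polynomial vector fields on $\KK^d$. Here $\KK=\RR$ or $\CC$, $d\ge2$, and $j$ is the polynomial degree. We use three elementary properties.
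\begin{itemize}
\item[(C1)] The derivative $\partial_v:\soe_{j+1}\to\soe_j$ is onto for every vector $v\ne0$.
\item[(C2)] The space $\soe_1$ contains an invertible matrix. For each real covector $\xi\ne0$, every real covector is of the form $\xi\circ A$ with $A\in\soe_1$.
\item[(C3)] There are $A\in\soe_1$, a vector $b\ne0$ and a $\KK$-linear form $\ell\neq0$ such that $Ab=-b$, $\ell\circ A=\ell$, and $\ell^jb\in\soe_j$ for all $j$.
\end{itemize}
For (C1) integrate along $v$. In the divergence free case the resulting divergence is constant along $v$, and is removed by a field constant along $v$.

\begin{definition}
We call $\hoe$ \emph{primitive of infinite type at $x$} if its values span $T_xM$, the subalgebra $\hoe_x$ is maximal in $\hoe$, and $\gr_x\hoe$ is infinite dimensional. We call $\hoe$ \emph{ample at $x$} if $\gr_x\hoe$ contains a Cartan algebra, for some real linear isomorphism $T_xM\cong\KK^d$.
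\end{definition}

\begin{lemma}\label{cartan}
If $\hoe$ is primitive of infinite type at $x$, then it is ample at $x$.
\end{lemma}

\begin{proof}
The closure $L$ of the Taylor series of $\hoe$ at $x$ is a transitive, primitive, infinite dimensional Lie algebra of formal vector fields. These were classified by Cartan \cite{C}, and over $\RR$ in \cite{MT,S}. In suitable coordinates, either $L$ consists of all fields or of all contact fields, real or complex, or $L$ contains all divergence free or all Hamiltonian fields on $\KK^d$, $d\ge2$. In the first two cases $L$ contains a field vanishing at the origin whose linear part has nonzero real trace. This is impossible for $\hoe\subseteq\goe$.
\end{proof}

In Lemmas \ref{separate}--\ref{continue} we assume that $\hoe$ is totally geodesic and ample at $x$, with Cartan algebra $\soe$. We write $y\sim y'$ if $\hoe_y=\hoe_{y'}$, and $[x]$ for the class of $x$.

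\begin{lemma}\label{separate}
Let $y\notin[x]$, and let $\aoe$ consist of the fields in $\hoe$ with vanishing $2$-jet at $y$. Then $\gr_x\aoe\supseteq\soe$.
\end{lemma}

\begin{proof}
Since $\aoe$ has finite codimension, $\gr_x\aoe$ contains $\soe_j$ for all large $j$. The codimension of $\hoe_y$ is at most $n$, and that of $\hoe_x$ is $n$. As they differ, some $u\in\hoe_y$ has $v=u(x)\ne0$. Now $[u,\aoe]\subseteq\aoe$, so $\gr_x\aoe$ is stable under $\partial_v$. Apply (C1).
\end{proof}

\begin{lemma}\label{cover}
The class $[x]$ is finite, say with $k$ elements. The set $\Omega=G\cdot[x]$ is open, and $\pi:\Omega\to N:=\Omega/{\sim}$ is a $k$-sheeted covering of a connected manifold. The group $G$ acts transitively on $N$, and every $u\in\hoe$ projects to $N$.
\end{lemma}

\begin{proof}
Choose $u\in\hoe_x$ with invertible linear part. For $y\in[x]$ the isomorphisms $T_yM\cong\hoe/\hoe_x\cong T_xM$ conjugate the linear parts of $u$ at $y$ and $x$. The zeros of $u$ at which the linear part has a given nonzero determinant form a compact discrete set. So $[x]=\{x_1,\dots,x_k\}$.

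By Lemma~\ref{basic}, $G$ permutes the classes. Choose $u_1,\dots,u_n\in\hoe$ which form a basis at $x$, hence at each $x_i$, and put $\psi_t=\Fl^{u_1}_{t_1}\circ\dots\circ\Fl^{u_n}_{t_n}$. For small $t$ the maps $t\mapsto\psi_t(x_i)$ are charts with disjoint images, and the class of $\psi_t(x)$ is $\{\psi_t(x_i)\}_i$. These charts and their $G$-translates give the covering. The flows descend to $N$, and so do their generators.
\end{proof}

Let $\sigma_1,\dots,\sigma_k$ denote the local sections of $\pi$, and put $\mu_N=\sum\sigma_i^*|\mu|$. The densities $\sigma_i^*|\mu|$ are invariant under the transitive algebra $\hoe$, so $\sigma_i^*|\mu|=c_i\mu_N$ with constants $c_i$. For a covariant tensor field $\alpha$ on $M$ put $\overline\alpha=\sum c_i\sigma_i^*\alpha$. For a compactly supported symmetric contravariant $2$-tensor field $T$ on $N$, let $\tilde T$ be its lift to $\Omega$, extended by zero, and put
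$$u_T=P\div\tilde T.$$

The next lemma is the substitute for fields with small support.

\begin{lemma}\label{concentrate}
For every open set $O\supseteq[x]$ and every $\varepsilon>0$ there is $w\in\hoe$ with $\|w\|=1$ and $\int_{M\setminus O}|w|^2\mu<\varepsilon$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Fix $y\notin[x]$, and let $\aoe$ be as in Lemma~\ref{separate}. We construct a self-adjoint operator $C_y=PC_yP$ of order zero which commutes with $\Pi$. Its principal symbol will vanish over $y$ and be positive definite on $\ker\xi$ for all $\xi\in T_x^*M\setminus0$.

For $u\in\goe$ put $B_u=Q\nabla_uP$. Since $\goe$ is a Lie algebra, $B_uv=Q\nabla_{Pv}u$. Thus $B_u$ has order zero. At a unit covector $\xi$ its principal symbol is $b\mapsto g(s_u,b)\xi^\sharp$, where $s_u\in\ker\xi$ is defined by $g(s_u,b)=\xi(\nabla_bu)$ for $b\in\ker\xi$. From $D_uD_w=P\nabla_u\nabla_wP+B_u^*B_w$ we get the Gauss equation for the curvature of the volume preserving diffeomorphisms, cf.\ \cite{M}:
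\begin{equation}\label{gauss}
K:=[D_u,D_w]-D_{[u,w]}=PR(u,w)P+B_u^*B_w-B_w^*B_u.
\end{equation}
Here $R$ is the curvature of $M$. Take $u\in\hoe_x$ and $w\in\aoe\cap\hoe_x$. Then $K$ commutes with $\Pi$. The terms of order $0$ and $-1$ in its symbol involve only the $2$-jet of $w$, so they vanish over $y$.

Let $n\ge3$. Over $x$ the principal symbol of $K$ is
$$b\mapsto g(s_w,b)s_u-g(s_u,b)s_w.$$
By (C2) and Lemma~\ref{separate}, for given $\xi$ the vectors $s_u,s_w\in\ker\xi$ are arbitrary. Since $\dim\ker\xi\ge2$, any given nonzero $b\in\ker\xi$ has nonzero image for some choice of $u,w$. Put $K'=K$.

Let $n=2$. The symbol of order zero of $K$ is skew on the line $\ker\xi$, so $K$ has order $-1$. Take normal coordinates $z$ at $x$ in which the given covector is $dz_1$. Choose $u$ and $w$ with leading terms $z_1\partial_1-z_2\partial_2$ and $z_2^2\partial_1$. Regard $s_u,s_w$ as scalars, homogeneous of degree zero in $\xi$. Then
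$$s_u(0,\xi)=-2\xi_1\xi_2/|\xi|^2,\qquad s_w(0,\xi)=0,\qquad s_w(z,dz_1)=2z_2+O(|z|^2).$$
Both vanish at $(0,dz_1)$, and $R(u,w)=O(|z|^3)$. By the composition formula, the symbol of order $-1$ of $K$ at $(0,dz_1)$ is therefore
$$-i\,(\partial_\xi s_u\cdot\partial_zs_w)\pr_\xi=4i\pr_\xi.$$
Put $K'=D_vK$, where $v\in\hoe$ and $dz_1(v(x))\ne0$.

In both cases $K'$ has order zero, commutes with $\Pi$, and has vanishing principal symbol over $y$. By compactness of the set of unit pairs $(\xi,b)$ over $x$, a finite sum $C_y=\sum K'^*K'$ has the required properties.

\emph{Step 2.} Choose a smooth $f_y$ which vanishes near $0$ and equals $1$ on the nonzero eigenvalues of the symbol of $C_y$ over $x$. The principal symbol of $f_y(C_y)$ is $\pr_\xi$ over $x$, and vanishes over a neighbourhood of $y$. Finitely many of these neighbourhoods cover $M\setminus O$. Let $E$ be the product of the corresponding operators, and $S=E^*E$. Then $S$ commutes with $\Pi$. Its principal symbol is $\pr_\xi$ over $x$ and vanishes over a neighbourhood of $M\setminus O$.

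Choose smooth functions $f,f_1$ with $f(1)=1$, $f_1f=f$ and $f_1(0)=0$. The space $f(S)\hoe$ lies in $\hoe$, and $f_1(S)$ is the identity on it. The operator $f_1(S)$, followed by restriction to $M\setminus O$, is compact in $L^2$. So if $f(S)\hoe$ is infinite dimensional, any orthonormal sequence in it tends to zero in $L^2(M\setminus O)$, and the lemma follows.

\emph{Step 3.} Suppose instead that $f(S)\hoe$ is finite dimensional. Then every Sobolev norm of $f(S)w$ is bounded by a multiple of $\|w\|$, for $w\in\hoe$. The operator $f(S)+Q$ is elliptic at $x$ and agrees with $f(S)$ on $\hoe$. The local elliptic estimate gives
\begin{equation}\label{jets}
|(\nabla^jw)(x)|\le C_j\|w\|\qquad\text{for all $w\in\hoe$ and all $j$.}
\end{equation}
In the notation of (C3), choose $u\in\hoe_x$ with linear part $A$, and $w\in\hoe$ with leading term $\ell^jb$. The field $(\Fl_t^u)^*w\in\hoe$ has leading term $e^{(j+1)t}\ell^jb$. For $t\geq0$ its $L^2$-norm is at most $e^{Ct}\|w\|$, where $C=\sup|\nabla u|$ does not depend on $j$. For $j>C$ this contradicts \eqref{jets} as $t\to\infty$.
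\end{proof}

\begin{lemma}\label{stress}
The metrics $\sigma_i^*g$ are constant multiples of each other. For every $Z\in\moe$ the tensor $\overline{\nabla Z^\flat}$ is skew symmetric. For every $T$ we have $u_T\in\hoe$.
\end{lemma}

\begin{proof}
Call $T\in S^2T_aN$ a \emph{stress} if there is a sequence $w_\nu\in\hoe$ such that
$$\int_M\alpha(w_\nu,w_\nu)\mu\to\overline\alpha(T)$$
for all smooth covariant $2$-tensor fields $\alpha$. The fields of Lemma~\ref{concentrate} project to $N$. Shrinking $O$ and passing to a subsequence, we obtain a nonzero positive semidefinite stress $T_0$ at $\pi(x)$. The set of stresses is $G$-invariant, so their spans $\cT_a$ form a smooth subbundle $\cT\subseteq S^2TN$.

For $w\in\hoe$ and $Z\in\moe$ we have $0=\langle\nabla_ww,Z\rangle=-\int\nabla Z^\flat(w,w)\mu$. Hence $\overline{\nabla Z^\flat}$ annihilates $\cT$. If $T$ is a compactly supported section of $\cT$, then
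$$\langle u_T,Z\rangle=-\int_N\overline{\nabla Z^\flat}(T)\mu_N=0,$$
so $u_T\in\hoe$. It remains to prove the first assertion and that $\cT=S^2TN$.

Let $\theta$ be a function on $N$ with $d\theta\ne0$ on the support of $T$. We use the same letter for its lift. As $\tau\to\infty$,
\begin{equation}\label{wkb}
\tau^{-1}u_{\cos(\tau\theta)T}=-\sin(\tau\theta)\pr_{d\theta}(\tilde Td\theta)+O(\tau^{-1})\quad\text{in $L^2$.}
\end{equation}
For a section $T$ of $\cT$ the left side lies in $\hoe$, so it projects to $N$. Consequently, for $T\in\cT_a$ and $\eta\in T_a^*N\setminus0$, the vector
\begin{equation}\label{amplitude}
b(T,\eta)=T\eta-T(\eta,\eta)\,\eta^\sharp/|\eta|^2
\end{equation}
is the same for all the metrics $\sigma_i^*g$. Moreover $b(T,\eta)\otimes b(T,\eta)$ is a stress. To see this, let $\tau\to\infty$ in \eqref{wkb}, and then shrink the support of the section to $a$, rescaling suitably.

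Take $T=T_0$ in \eqref{amplitude}. Since $T_0(\eta,\eta)\neq0$ for a dense set of $\eta$, the vector $\eta^\sharp/|\eta|^2$ is independent of $i$. So the metrics $\sigma_i^*g$ are conformal at $\pi(x)$. Using the $G$-translates of $T_0$, they are conformal everywhere. Their volume densities have constant ratios, so the conformal factors are constant.

The space $\cT_{\pi(x)}$ is invariant under the matrices $e^{tA}$ of (C3), which are not conformal. It therefore contains a tensor which is not a multiple of the inverse metric. By \eqref{amplitude} it then contains $b\otimes b$ for some $b\ne0$. Let $e$ be any vector which is neither parallel nor orthogonal to $b$. For $\eta^\sharp=b-g(b,e)e/|e|^2$, the vector $b(b\otimes b,\eta)=\eta(b)\pr_\eta b$ is a nonzero multiple of $e$. Hence $e\otimes e\in\cT_{\pi(x)}$, and these tensors span $S^2T_{\pi(x)}N$.
\end{proof}

\begin{lemma}\label{dense}
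The set $\Omega$ is dense in $M$.
\end{lemma}

\begin{proof}
Let $T$ be supported in a small ball $V\subseteq N$, and write $u_T=\div\tilde T-\grad p$. On $M\setminus\Omega$ we have $u_T=-\grad p$. Since $u_T\in\hoe$, its flow preserves $M\setminus\Omega$ and $\mu$. Thus
$$0=\frac d{dt}\Big|_{t=0}\int_{M\setminus\Omega}(p\circ\Fl^{u_T}_t)\,\mu=-\int_{M\setminus\Omega}|\grad p|^2\mu.$$
The function $p$ is harmonic on the connected set $M\setminus\pi^{-1}(\overline V)$. If $M\setminus\Omega$ has interior points, unique continuation \cite{Ar} shows that $p$ is constant on that set. So $u_T$ is supported in $\pi^{-1}(\overline V)$.

By a partition of unity, the map sending $T$ to the projection of $u_T$ then does not increase supports. By Peetre's theorem \cite{P} it is locally a differential operator. According to \eqref{wkb} it has order one, and its symbol is a multiple of \eqref{amplitude}. But for $T=b\otimes b\neq0$ that expression is not linear in $\eta$.
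\end{proof}

\begin{lemma}\label{continue}
Each of the local homotheties $\vph_i=\sigma_i\circ\pi$ lifts and extends to an isometry of the universal cover $\tilde M$ which preserves the lift of every $u\in\hoe$.
\end{lemma}

\begin{proof}
\emph{Step 1: a formula for $\Pi$.} Put $g_N=\sum\sigma_i^*g$ and $\sigma_i^*g=\lambda_ig_N$. For $Y\in\goe$ define a vector field on $N$ by
$$\Av Y=\sum\varpi_i\sigma_i^*Y,\qquad\varpi_i=c_i\lambda_i\Big/\sum_jc_j\lambda_j.$$
For $u\in\hoe$ this is the projection of $u$. The $1$-form dual to $\Av Y$ is a constant multiple of $\overline{Y^\flat}$, and homotheties preserve $\nabla$. So by Lemma~\ref{stress}, $\Av Z$ is a Killing field for $Z\in\moe$. The map $Y\mapsto\Av(Y-\Pi Y)$ thus has finite rank. It is also continuous from $L^2(M)$ to $L^2_{\rm loc}(N)$. Let $\goe_1$ be its kernel. Then
\begin{equation}\label{average}
\Pi Y=\sum\varpi_i\vph_i^*Y\quad\text{on $\Omega$, for $Y\in\goe_1$.}
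\end{equation}
The point is that the left side is smooth on all of $M$.

Let $\cH\to M$ be the compact bundle whose fibre $\cH_z$ consists of the pairs $(y,L)$, where $L:T_zM\to T_yM$ is linear and $L^*g=\kappa g$ with $\kappa$ in the finite set $\{\lambda_i/\lambda_j\}$. For $z\in\Omega$ let $F(z)$ be the probability measure on $\cH_z$ with mass $\varpi_i$ at $(\vph_i(z),d\vph_i(z))$. For $Y\in\goe_1$, $m\ge1$ and $v\in T_zM$ put
$$\Phi_{Y,m,v}(y,L)=L^{-1}(\nabla^mY)_y(Lv,\dots,Lv).$$
Differentiating \eqref{average} gives
\begin{equation}\label{moments}
(\nabla^m\Pi Y)_z(v,\dots,v)=\int\Phi_{Y,m,v}\,dF(z).
\end{equation}

\emph{Step 2: independence.} Let $z\in M$, and let $(y_i,L_i)$ be finitely many distinct points of $\cH_z$. We claim:
\begin{itemize}
\item[(a)] If real numbers $a_i$ satisfy $\sum a_i\Phi_{Y,m,v}(y_i,L_i)=0$ for all $Y,m,v$, then all $a_i$ vanish.
\item[(b)] If vectors $\zeta_i$, tangent to $\cH_z$ at $(y_i,L_i)$, satisfy $\sum d\Phi_{Y,m,v}(\zeta_i)=0$ for all $Y,m,v$, then all $\zeta_i$ vanish.
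\end{itemize}
Fix one of the points $y_i$ and call it $y$. Take $\eta\in T_y^*M\setminus0$ and $b\in\ker\eta\setminus0$. In coordinates centred at $y$ in which $\mu$ is standard, choose a vector $e$ with $\eta(e)=1$ and a cutoff $\chi$ equal to $1$ near $y$. The complex field with components
$$Y_\tau^j=(i\tau)^{-1}\sum_l\partial_l\big(\chi\,e^{i\tau\eta}(b^je^l-b^le^j)\big)$$
is divergence free, supported near $y$ and bounded in $L^2$. It satisfies
$$\nabla^mY_\tau(y)=(i\tau)^m\eta^{\otimes m}\otimes b+O(\tau^{m-1}).$$
Adding a bounded element of a fixed finite dimensional space, we may assume $Y_\tau\in\goe_1\otimes\CC$. Only the indices with $y_i=y$ contribute to the leading terms below, and we sum over these. For generic $\eta$ and $v$ the numbers $t_i=\eta(L_iv)$ are distinct and nonzero. The sequences $(t_i^m)_{m\ge1}$ and $(mt_i^{m-1})_{m\ge1}$ are then linearly independent.

In (a), the coefficient of $\tau^m$ gives $\sum a_it_i^mL_i^{-1}b=0$, so $a_i=0$. In (b), write $\zeta_i=(\dot y_i,\dot L_i)$ using the connection. The coefficient of $\tau^{m+1}$ gives $\sum\eta(\dot y_i)t_i^mL_i^{-1}b=0$. As $\eta$ is generic, $\dot y_i=0$. The coefficient of $\tau^m$ now gives
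$$\sum\big(mt_i^{m-1}\eta(\dot L_iv)L_i^{-1}b-t_i^mL_i^{-1}\dot L_iL_i^{-1}b\big)=0.$$
Hence $\eta(\dot L_iv)=0$, and $\dot L_i=0$.

\emph{Step 3: continuation.} Let points $z'\in\Omega$ tend to $z\in M$. Every limit of the measures $F(z')$ has at most $k$ atoms and satisfies \eqref{moments} at $z$. By (a) there is only one such limit. With Lemma~\ref{dense}, this extends $F$ continuously to $M$.

Let $M'\supseteq\Omega$ be the open set where $F$ has exactly $k$ atoms. Locally on $M'$ the atoms are continuous sections of $\cH$, and their masses are constant, since they take values in the finite set $\{\varpi_i\}$. By (b), finitely many components of the right sides of \eqref{moments}, together with the base point, define a local immersion of the $k$-fold fibre product of $\cH$. The left sides of \eqref{moments} are smooth, so the atoms are smooth sections.

On the dense set $\Omega$ these sections have the form $(\vph,d\vph)$, where $\vph$ is a local homothety with $\vph^*u=u$ for all $u\in\hoe$. By continuity the same holds on $M'$. Along a path $\gamma$ in $M'$ each atom therefore solves the ordinary differential equation
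$$\dot y=L\dot\gamma,\qquad\nabla L/dt=0.$$
Distinct solutions remain distinct at an endpoint of $\gamma$. So no smooth path can leave $M'$, and $M'=M$.

The germs $\vph$ now form a covering of $M$. Each of them thus extends to a local homothety $\tilde M\to\tilde M$ preserving the fields of $\hoe$. By completeness this map is a covering, hence bijective. It preserves a nonzero bounded vector field, so it is an isometry.
\end{proof}

\begin{definition}[Hidden symmetries]
A \emph{hidden symmetry group} of $M$ is a group $\Gamma$ of isometries of $\tilde M$ which contains the deck group $\pi_1(M)$ with finite index. We write $\goe^\Gamma$ for the algebra of those $u\in\goe$ whose lift is $\Gamma$-invariant. For a subspace $\poe\subseteq\goe^\Gamma$, its orthogonal complement in $\goe^\Gamma$ is denoted by $\goe^\Gamma\ominus\poe$.
\end{definition}

\begin{theorem}\label{thm_main}
Let $(M,g)$ be a closed, connected, oriented Riemannian manifold of dimension $n\ge2$. For a subalgebra $\hoe\subseteq\goe$ the following are equivalent:
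\begin{enumerate}
\item $\hoe$ is totally geodesic, and primitive of infinite type at some point.
\item $\hoe$ is totally geodesic, and ample at some point.
\item $\hoe=\goe^\Gamma\ominus\poe$ for a hidden symmetry group $\Gamma$ and a space $\poe\subseteq\goe^\Gamma$ of parallel vector fields.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
$(1)\Rightarrow(2)$ is Lemma~\ref{cartan}.

$(2)\Rightarrow(3)$: Let $\Gamma$ be the group of all isometries of $\tilde M$ which preserve the lift of every $u\in\hoe$. An element of $\Gamma$ sends a given lift of $x$ to a point over $[x]$. It is determined by this point, because $\hoe$ spans $T_xM$. So $\pi_1(M)$ has index at most $k$ in $\Gamma$. We have $\hoe=\goe^\Gamma\ominus\poe$ with $\poe=\goe^\Gamma\cap\moe$.

Let $Z\in\poe$. By Lemma~\ref{continue} the tensors $\sigma_i^*\nabla Z^\flat$ coincide. By Lemmas \ref{stress} and \ref{dense}, $Z$ is a Killing field. In particular $\poe$ is finite dimensional. It remains to show that $\beta=dZ^\flat$ vanishes.

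For $u,w\in\hoe$ we have $\int\beta(u,w)\mu=-\langle Z,[u,w]\rangle=0$. Hence $P(i_u\beta)^\sharp\in\poe$. So the local operator $u\mapsto L_u\beta=di_u\beta$ has finite rank on $\hoe$, and therefore on $\goe^\Gamma$. Nonzero forms with disjoint supports are linearly independent. It follows that all but finitely many points of $N$ have a neighbourhood in which $\beta$ is invariant under every compactly supported divergence free field. At such points $\beta$ is invariant under $\mathfrak{sl}(n,\RR)$, which forces $\beta=0$ if $n\ge3$. If $n=2$, then $\beta/\mu$ has vanishing differential on a dense set, so it is constant. It is zero because $\beta$ is exact.

$(3)\Rightarrow(1)$: Choose a normal subgroup $\Gamma_0\subseteq\Gamma$ of finite index contained in $\pi_1(M)$. Then $\goe^\Gamma$ is the space of divergence free fields on $\tilde M/\Gamma_0$ invariant under the finite isometry group $\Gamma/\Gamma_0$. Averaging shows that it is splitting, and it is closed under $(u,w)\mapsto P\nabla_uw$. For parallel $Z$ we have $\langle\nabla_uw,Z\rangle=0$. So $\hoe$ is totally geodesic.

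Take a point $x$ whose lifts have trivial stabilizer in $\Gamma$. A divergence free field supported in a small ball around $x$ extends by symmetry to an exact field in $\goe^\Gamma$, and exact fields are orthogonal to parallel ones. Thus $\gr_x\hoe$ contains all divergence free polynomial fields. The isotropy representation is irreducible, so $\hoe_x$ is maximal.
\end{proof}

We turn to surfaces, where the algebras which are nowhere ample can be listed.

\begin{lemma}\label{plane}
Let $n=2$ and let $\hoe$ be totally geodesic. Then one of the following holds:
\begin{itemize}
\item[(a)] $\hoe$ is abelian.
\item[(b)] There is a diffeomorphism $M\cong S^2$ which identifies $\hoe$ with the rotation fields.
\item[(c)] There is a circle bundle $s:M\to\RR/2\pi\ZZ$ such that $\hoe=\RR u\oplus\{F(s)W:F\in\cF\}$. Here $u(s)=1$, $i_W\mu=ds$, and $\cF$ is a closed translation invariant space of smooth functions containing a nonconstant one.
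\item[(d)] $\hoe$ is ample at some point.
\end{itemize}
\end{lemma}

\begin{proof}
Define $X_f$ by $i_{X_f}\mu=df$, put $\{f,h\}=X_f(h)$, and let $\cA=\{f:X_f\in\hoe\}$. The space $\cA$ is $G$-invariant. Since $i_{[u,w]}\mu=d\mu(w,u)$, we have $\mu(w,u)\in\cA$ for $u,w\in\hoe$. In particular $u(f)\in\cA$ for $f\in\cA$.

\emph{Case 1: $\cA$ is Poisson commutative.} Assume first that $\hoe$ annihilates $\cA$, and let $h=\mu(w,u)$ with $u,w\in\hoe$. Where $dh\ne0$, the fields $u,w$ are tangent to the level curves of $h$, so $h=0$ there. Hence $dh=0$ everywhere, and (a) holds.

Otherwise $u(f)\ne0$ for some $u\in\hoe$ and $f\in\cA$. By Sard's theorem there is a circle $\gamma$, a component of a regular level set of $f$, on which $u(f)$ is not identically zero. All functions in $\cA$ are constant on $\gamma$. This applies to $u(f)$, so $u$ is transverse to $\gamma$. The circles $\gamma_t=\Fl^u_t(\gamma)$ are again components of regular level sets of functions in $\cA$, and $\cA$ is constant on each. So any two of them are disjoint or equal. As the area is finite, there is a least $t>0$ with $\gamma_t=\gamma$. Rescale $u$ so that it is $2\pi$. The union of the circles is compact and open, hence equals $M$. This defines $s$.

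Let $w\in\hoe$. Since $w(h)\in\cA$ for all translates $h$ of $f$, the function $w(s)$ is constant on the fibres. The flux of $w$ through a fibre is $w(s)$ times the period of $W$. The flux and the period are the same for all fibres, the latter because $[u,W]=0$. So $w(s)$ is constant. A divergence free field tangent to the fibres has the form $F(s)W$. This gives (c), where $\cF$ contains $df/ds$.

\emph{Case 2: $\{f,h\}(x)\ne0$ for some $f,h\in\cA$ and $x\in M$.} Let $G_0$ be generated by the flows of the $X_f$, $f\in\cA$. The orbit $U=G_0x$ is open and connected. Let $\qoe_j$ be the space of leading Taylor terms of degree $j$ at $x$ of functions in $\cA$. Then $\qoe_1=T_x^*M$ and $\{\qoe_i,\qoe_j\}\subseteq\qoe_{i+j-2}$.

Suppose $\qoe_3=0$. At every point of $U$ the $3$-jet of $f\in\cA$ is a linear function of its $2$-jet, with smooth coefficients by homogeneity. So the $2$-jet solves a linear differential equation along every path, and $\cA|_U/\RR$ is finite dimensional. This Lie algebra has an invariant inner product, that of $L^2(U)/\RR$. Its centre is trivial: if $\{h,f\}$ is constant on $U$, then it vanishes there, as $\int_U\{h,f\}\mu=0$. So the algebra is compact and semisimple. Its fields are complete on $U$, so by \cite{Pa} a compact semisimple group acts transitively on $U$. Thus $U=M$ is a sphere with the standard action of $SO(3)$. Since $H^1(S^2)=0$, we get (b).

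Suppose $\qoe_3\ne0$ and $\qoe_2$ contains all quadratic forms. Binary forms of a given degree are an irreducible $\mathfrak{sl}(2,\RR)$-module. Inductively $\qoe_j$ contains all forms of degree $j$, and (d) holds.

Finally suppose that $\qoe_3\ne0$ and that $\qoe_2$ is a proper subalgebra of $\mathfrak{sl}(2,\RR)$. It contains the first derivatives of a nonzero cubic. So it is either spanned by the square of a linear form, or two dimensional. In both cases it has a unique invariant line in $T_xM$, and we obtain a $G_0$-invariant foliation of $U$ by curves. In Darboux coordinates $(p,q)$ with leaves $p=\text{const}$, invariance means that each $f\in\cA$ has the form $a(p)q+b(p)$. For $v$ tangent to a leaf put
$$|v|_*=\sup\{|df(v)|:f\in\cA,\ \sup|f|\le1\}.$$
Then $|\partial_q|_*$ is finite, positive, and constant along each leaf of the chart. So every $f\in\cA$ is an affine function of $|\cdot|_*$-arclength on the leaves. This arclength is invariant under the transitive group $G_0$, so the leaves are complete. Being bounded, every $f\in\cA$ is constant on them. This contradicts $\qoe_1=T_x^*M$.
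\end{proof}

\begin{definition}[Tori of revolution]
A \emph{torus of revolution} is a torus with a circle bundle $s:M\to\RR/2\pi\ZZ$ such that the field $W$ defined by $i_W\mu=ds$ is Killing. We put $r(s)=|W|$ and $\nu=r^{-2}\grad s$. Locally $g=r^{-2}ds^2+r^2d\vartheta^2$, with $\nu=\partial_s$ and $W=\partial_\vartheta$. For $\Sigma=-\Sigma\subseteq\ZZ$, let $\cF_\Sigma$ be the space of smooth real functions of $s$ whose Fourier coefficients vanish outside $\Sigma$.
\end{definition}

\begin{theorem}\label{thm_surf}
Let $(M,g)$ be a closed, connected, oriented surface. A splitting subalgebra $\hoe\subseteq\goe$ is totally geodesic if and only if one of the following holds:
\begin{enumerate}
\item $\hoe$ is abelian and consists of stationary solutions of the Euler equation.
\item $M$ is a round sphere and $\hoe$ is its algebra of Killing fields.
\item $M$ is a torus of revolution and $\hoe=\RR(\nu+aW)\oplus\cF_\Sigma W$, with $a\in\RR$ and $\Sigma\not\subseteq\{0\}$. If $r$ is not constant, and has least period $2\pi/d$, then moreover $a=0$ and $\Sigma+d\ZZ=\Sigma$.
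\item $\hoe=\goe^\Gamma\ominus\poe$ for a hidden symmetry group $\Gamma$ and a space $\poe\subseteq\goe^\Gamma$ of parallel vector fields.
\end{enumerate}
The spaces in \textup{(2)}, \textup{(3)} and \textup{(4)} are always splitting subalgebras.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_surf}]
We go through the cases of Lemma~\ref{plane}, using the identity
\begin{equation}\label{koszul}
\langle\nabla_uu,w\rangle=-\langle u,[u,w]\rangle\qquad\text{for $u,w\in\goe$.}
\end{equation}
Case (d) gives (4) by Theorem~\ref{thm_main}, which also gives the converse. In case (a), $P\nabla_uu$ lies in $\hoe$ and is orthogonal to it by \eqref{koszul}. This gives (1). The algebras in (1) and (2) are totally geodesic because their elements are stationary.

\emph{Case} (b). Identify $M$ with the unit sphere, with round metric $g_0$. The form $\mu$ is rotation invariant, so it is a constant multiple of the round area form. Choose the axes so that $e_1=x_2\partial_3-x_3\partial_2$ and its cyclic permutations $e_2,e_3$ are $L^2$-orthogonal for $g$. By \eqref{koszul} and its polarization,
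$$P\nabla_{e_i}e_i=0,\qquad P(\nabla_{e_1}e_2+\nabla_{e_2}e_1)\in\RR e_3.$$
Recall that $\curl P\nabla_uu=u(\curl u)$. The first equation says that $\curl e_i=h_i(x_i)$ for some functions $h_i$. The second says that $x_3\big(h_1'(x_1)-h_2'(x_2)\big)$ is a multiple of $h_3(x_3)$. Applying $e_3$ we get
$$x_2h_1''(x_1)+x_1h_2''(x_2)=0\qquad\text{for $x_1^2+x_2^2<1$.}$$
So $h_i''(t)=k_it$ with constants satisfying $k_1+k_2=0$. By cyclic symmetry all $k_i$ vanish. Vorticities have mean zero, so $h_i$ is linear. The stream function of $e_i$ is a multiple of $x_i$. Hence each $x_i$ is an eigenfunction of the Laplacian $f\mapsto\div_0(g^{-1}df)$ of $g$, where the index $0$ refers to $g_0$.

The operator $\sum a_je_j^2$ has the $x_i$ as eigenfunctions, and its three eigenvalues can be prescribed. So for suitable $a_j$ the tensor $C=g^{-1}-\sum a_je_j\otimes e_j$ satisfies
$$0=\div_0(C\,dx_i)=(\div_0C)(x_i)-(\tr_0C)\,x_i,\qquad i=1,2,3.$$
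The two terms on the right are the tangential and the normal part of a vector in $\RR^3$. So $C$ is trace free and divergence free. It is then the real part of a holomorphic quadratic differential on $S^2$, hence zero. The determinant of $g^{-1}$ with respect to $g_0$ is a positive constant, and equals $a_2a_3x_1^2+a_1a_3x_2^2+a_1a_2x_3^2$. Thus $a_1=a_2=a_3$, and (2) holds.

\emph{Case} (c). Here $\cF=\cF_\Sigma$, and $\Sigma$ contains some $m\ne0$. We first show that $W$ is Killing. For $F,H\in\cF$ the field $P\nabla_{FW}(HW)=P(FH\nabla_WW)$ lies in $\hoe$. It is orthogonal to $\cF W$, because $g(\nabla_WW,W)=\frac12W|W|^2$. So all these fields lie on one line. Put $\beta=(\nabla_WW)^\flat$. It follows that $H_1\beta$ and $H_2\beta$ are exact for two independent functions $H_1,H_2$ in the span of $1$, $\cos2ms$ and $\sin2ms$. Their Wronskian has only finitely many zeros, so $ds\wedge\beta=0$. Since $H_1\beta$ is closed, $\beta=b(s)ds$.

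In particular $\beta(W)=0$, so $r=|W|$ depends only on $s$. Put $\nu=r^{-2}\grad s$ and write $u=\nu+aW$ with a function $a$. From $[u,W]=0$ we get $[W,\nu]=-W(a)W$. On the other hand $g([W,\nu],W)=-b-rr'$ is constant on the fibres. So $W(a)$ is constant on the closed orbits of $W$, hence zero. Thus $a=a(s)$, the fields $\nu$ and $W$ commute, and $M$ is a torus of revolution.

Put $\rho=r'/r$ and $\kappa(F,H)=-\int FHrr'\,ds\big/\int r^{-2}ds$. We have $\nabla_W\nu=\rho W$, $\nabla_WW=-r^3r'\nu$ and $\nabla_\nu\nu=\frac12\grad r^{-2}$. Therefore
\begin{equation}\label{shear}
\begin{aligned}
P\nabla_\nu\nu&=0,&P\nabla_\nu(FW)&=(F'+\rho F)W,\\
P\nabla_{FW}\nu&=\rho FW,&P\nabla_{FW}(HW)&=\kappa(F,H)\nu.
\end{aligned}
\end{equation}
If $r$ is constant, then $P\nabla_uu=a'W$. So $a\in\cF+\RR$, and we may take $a$ constant.

If $r$ is not constant, choose $F\ne0$ in the span of $\cos ms$ and $\sin ms$ with $\kappa(F,a)=0$. Then $P\nabla_{FW}u=\rho FW$, so $\rho F\in\cF$. Now $\kappa(F,\rho F)$ is a negative multiple of $\int F^2r'^2ds\ne0$. By \eqref{shear}, $\nu\in\hoe$, so we may take $a=0$. The remaining condition in \eqref{shear} is $\rho\cF_\Sigma\subseteq\cF_\Sigma$. It says that $\Sigma$ is invariant under the group generated by the frequencies of $\rho$, and this group is $d\ZZ$. So (3) holds.

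Conversely, \eqref{shear} shows that the spaces in (3) are closed under $P\nabla$. The divergence free fields commuting with $W$ are those of the form $c\nu+F(s)W$, and they split off by averaging. The spaces $\cF_\Sigma W$ and $\cF_{\ZZ\setminus\Sigma}W$ are orthogonal, since $r$ is constant or has period $2\pi/d$. Hence the spaces in (3) are splitting.
\end{proof}

\section{Final remarks}

A nonzero Killing field on $M$ generates isometries of $\tilde M$ which are not deck transformations. The two theorems therefore give

\begin{corollary}
Suppose that all isometries of $\tilde M$ are deck transformations. Then no proper totally geodesic subalgebra of $\goe$ is primitive of infinite type at any point. If $M$ is a surface, every proper totally geodesic subalgebra is abelian and consists of stationary flows.
\end{corollary}

At the other extreme, the hidden symmetry groups of the model spaces are classical objects.

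\begin{corollary}
On the round sphere $S^n$, $n\geq2$, the totally geodesic subalgebras which are primitive of infinite type at some point are exactly the $\goe^\Gamma$ with $\Gamma\subseteq O(n+1)$ finite. On a flat torus $\RR^n/\Lambda$ they are exactly the $\goe^\Gamma\ominus\poe$, where $\Gamma\supseteq\Lambda$ is a crystallographic group and $\poe$ is a space of $\Gamma$-invariant constant fields.
\end{corollary}

On the $3$-torus this family contains the symmetry class of the Taylor--Green vortex and Kida's class of highly symmetric flows \cite{K}. These groups preserve mirror planes, so it matters that Theorem~\ref{thm_main} does not assume transitivity on $M$.

\begin{corollary}
Let $\hoe$ be totally geodesic. Suppose it contains all divergence free fields supported in some ball, or all Hamiltonian fields with compactly supported Hamiltonian for some symplectic form on a ball. Then $\hoe$ is the orthogonal complement in $\goe$ of a space of parallel fields.
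\end{corollary}

\begin{proof}
The algebra is ample, so $\hoe=\goe^\Gamma\ominus\poe$. Take a point of the ball whose lifts have trivial stabilizer. If $\Gamma\ne\pi_1(M)$, a field which is nonzero at this point and supported close to it is not $\Gamma$-invariant. So $\Gamma=\pi_1(M)$.
\end{proof}

Applied to the exact fields, this recovers the criterion of \cite{HTV} that all harmonic $1$-forms be parallel. It also recovers their result that for $n>2$ the symplectic diffeomorphisms are not totally geodesic among the volume preserving ones.

\begin{remark}
The splitting hypothesis cannot be omitted. Let $\Gamma$ be generated by the rotation of the round $S^2$ through $2\pi/3$. Every $u\in\goe^\Gamma$ vanishes at the north pole, and its linear part there is an infinitesimal rotation. The fields for which this rotation vanishes form a closed subalgebra of codimension one in $\goe^\Gamma$. It is invariant under the Euler flow, because the pole is a fixed particle and keeps its vorticity. It does not appear in Theorem~\ref{thm_surf}.
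\end{remark}

\begin{remark}
For $n\ge3$ we do not classify the totally geodesic subalgebras which are nowhere primitive of infinite type. They include the finite dimensional ones, and those which preserve a foliation, such as the axisymmetric flows of \cite{LMP}. By Theorem~\ref{thm_main}, any reduction of the Euler equation to a splitting subalgebra which is not explained by a hidden symmetry group and parallel fields must lie in this remaining class.
\end{remark}

\end{document}
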